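\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathrm{tr}\,}

\begin{document}
\title[Sign rules for baryon form factors]{Exact sign rules for the electromagnetic form factors of baryons in the constituent quark model}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
The charge radius of the neutron and the quadrupole moments of the decuplet baryons probe the spin-dependent forces between quarks. Their signs have so far been obtained from fitted parameters or from calculations with particular potentials. We prove them for large classes of nonrelativistic quark Hamiltonians with a one-body charge operator. For arbitrary confinement, and to all orders in monotone central gluon and Goldstone boson exchange forces, every sphere about the center of the neutron encloses positive valence charge. All positive-order radial moments of this charge density are therefore negative, and $r_n^2<r^2_{\Delta^0}$ for any chiral cloud of the individual quarks. For Coulomb plus power-law potentials and arbitrary quark masses, we also prove that a nonnegative tensor force makes the charged decuplet baryons oblate at first order.
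\end{abstract}

\maketitle

\section{Introduction}

The distribution of charge inside a baryon is a direct probe of QCD at low energy. The neutron charge radius and the decuplet quadrupole moments are of special interest because they vanish in the SU(6) symmetric naive quark model (NQM). Dahiya and Sharma \cite{ds,sd} studied them in the chiral constituent quark model ($\chi$CQM) \cite{mg} with the general parameterization (GP) method \cite{gp}. They found nonzero radii for the neutral baryons and negative quadrupole moments for the positively charged decuplet baryons. In that approach, as in the $1/N_c$ expansion \cite{bl}, symmetry relates the different baryons, while the signs of the coefficients are inputs.

A dynamical origin of these signs has long been proposed. The spin-spin force should push the two $d$ quarks of the neutron outward \cite{ces}. This has been confirmed perturbatively with oscillator wave functions \cite{iks,lms} and numerically for particular potentials \cite{richard}. The deformation caused by the tensor force has been calculated in the same ways \cite{quad,richard}. A recent review is Ref.~\cite{review}. We know of no proof that these signs survive a change of the confining potential or, for the neutron, a strong hyperfine force. The usual argument for a nodeless ground state does not apply, since the three pair interactions do not commute and the nucleon wave function has four coupled components.

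The purpose of this work is to supply such proofs. The main step is to find a convex cone, independent of all the potentials, which contains the exact nucleon wave function. It fixes the sign of the charge separation in every spatial configuration of the quarks, which is much more than the sign of the radius.

\section{Electromagnetic form factors}

Let $x\in\mathbb R^6$ denote the two normalized Jacobi vectors, $r_{ij}$ the interquark distances, and ${\bf x}_k$ the position of quark $k$ relative to the center of mass. For three quarks of mass $m$ we take
\be
H=-\frac{\nabla^2}{2m}+V+U,\qquad
U=\sum_{i<j}\left[a_{ij}P^\sigma_{ij}+b_{ij}P^\tau_{ij}-c_{ij}P^\sigma_{ij}P^\tau_{ij}\right]. \label{H}
\ee
Here $P^\sigma$ and $P^\tau$ exchange spin and isospin, and $a_{ij}=a(r_{ij})$, etc. The spin-independent potential is $V=V_c+\sum_{i<j}v(r_{ij})$. The confining part $V_c$ is any continuous symmetric function of the three distances that tends to $+\infty$ as $|x|\to\infty$, so the $Y$-shaped string is allowed. We assume that $|v|$, $|a|$, $|b|$ and $|c|$ are bounded by a multiple of $1+1/r$. The pair force is the most general local central one that conserves isospin, and our dynamical assumption is
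\be
a,\ b,\ c\ \text{ are nonincreasing},\qquad c\ge0,\qquad a+b\ \text{ is not constant}. \label{hyp}
\ee
There is no restriction on their strength.

Gluon and Goldstone boson exchange \cite{gr} give the pair interaction
\[
\left[w(r)-g(r)(\boldsymbol\tau_i\cdot\boldsymbol\tau_j+\kappa)\right]\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j ,
\]
where $\kappa=0$, $\frac13$ and $1$ correspond to the pion, the octet and the nonet with a common radial shape. In this case $a=2w+2(1-\kappa)g$, $b=2g$ and $c=4g$. Condition (\ref{hyp}) holds for $0\le\kappa\le1$ whenever $w$ and $g\ge0$ are nonincreasing and not both constant. This includes the standard gluonic models of Ref.~\cite{bcn}. It also includes $g\propto(\Lambda^2e^{-\Lambda r}-\mu^2e^{-\mu r})/r$ in the chiral limit $\mu=0$. For $0<\mu<\Lambda$ it covers the short-range part $\max(g,0)$, but not the Yukawa tail of opposite sign.

By Hardy's inequality the pair terms are infinitesimally form bounded by the kinetic energy. The form domain thus consists of the $H^1$ functions with $\int|V_c||\Psi|^2<\infty$. The spectrum is discrete and the eigenfunctions decay exponentially \cite{rs}. Away from the collisions $r_{ij}=0$ they are locally in $W^{2,s}$ for every finite $s$, and hence are $C^1$ \cite{gt}.

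The nucleon is the lowest state with $L=0$ and $S=I=\frac12$. Its wave function depends only on the three distances. It is a $2\times2$ matrix $\Psi$, whose row and column label the spin and the isospin (0 or 1) of the pair 12. Since $H$ is real we may take $\Psi$ real, with the scalar product $\langle A,B\rangle=\tr A^TB$. The exchange operators act as $P^\sigma_{ij}\Psi=P_{ij}\Psi$ and $P^\tau_{ij}\Psi=\Psi P_{ij}$, where
\be
P_{12}=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
P_{23}=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&-1\end{pmatrix},\quad
P_{13}=-P_{12}-P_{23}. \label{P}
\ee
If $\pi_{ij}$ exchanges two positions, the Pauli principle for a color singlet reads
\be
\Psi(\pi_{ij}x)=P_{ij}\Psi(x)P_{ij}. \label{pauli}
\ee

In the neutron, quark $k$ has mean charge $-\frac13$ when the other pair $ij$ has isospin 0, and $+\frac13$ when it has isospin 1. The valence charge density is therefore
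\be
\rho_n({\bf r})=\sum_k\int dx\,e_k(x)\,\delta^3({\bf r}-{\bf x}_k),\qquad
e_k(x)=\tfrac13\,\tr(\Psi^T\Psi P_{ij}), \label{rho}
\ee
with $e_1+e_2+e_3=0$. The chiral cloud of each quark is included through arbitrary form factors $G_u$ and $G_d$, normalized to the quark charges and with finite slopes. The neutron form factor is then
\be
G_E^n(Q^2)=(G_u+2G_d)\,\Big\langle\tfrac13\sum_k j_0(Q|{\bf x}_k|)\Big\rangle
+(G_u-G_d)\int d^3r\,\rho_n\,j_0(Qr). \label{GE}
\ee
Two-body exchange currents, which can be numerically important \cite{bhf}, are not included.

\section{Charge radii}

The measured value $r_n^2=-0.1155\pm0.0017$ fm$^2$ \cite{pdg} contrasts with the NQM, where $\Psi$ is proportional to the unit matrix and $\rho_n=0$. For the Hamiltonian (\ref{H}) we obtain the following.

\medskip\noindent
{\bf Theorem 1.} {\it Under condition (\ref{hyp}), the nucleon state is unique for given spin and isospin projections. In every configuration of the neutron with three different interquark distances, the quark nearest to the center of mass has strictly positive mean charge and the farthest quark has strictly negative mean charge. Consequently
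\be
\int d^3r\,F(r)\,\rho_n({\bf r})<0 \label{main}
\ee
for every nonconstant, nondecreasing, polynomially bounded function $F$ on $(0,\infty)$.}
\medskip

The proof uses the method of invariant cones, known for matrices \cite{sv}, elliptic systems \cite{wein} and quadratic forms \cite{ouh}. The new ingredient is the cone (\ref{K}) below.

\subsection{The invariant cone}

By Eq.~(\ref{pauli}) it suffices to work in the region
\[
D=\{x:\ r_{12}<r_{13}<r_{23}\}.
\]
It is connected, since the allowed triples of distances form a convex set and each triple is a single orbit of the rotation group. Define
\[
S_1=-P^\sigma_{12},\quad S_2=P^\sigma_{23},\quad T_1=-P^\tau_{12},\quad T_2=P^\tau_{23},\quad
\Pi_{ij}=\tfrac12(1+P^\sigma_{ij}P^\tau_{ij}).
\]
The $\Pi_{ij}$ are orthogonal projections. Because $\Psi$ depends only on the distances, Eq.~(\ref{pauli}) gives the conditions
\be
\Psi=\Pi_{12}\Psi\ \text{ on } r_{13}=r_{23},\qquad
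\Psi=\Pi_{23}\Psi\ \text{ on } r_{12}=r_{13} \label{wall}
\ee
on the two walls of $D$. Let $E_0$ be the nucleon energy. Using $P_{12}+P_{13}+P_{23}=0$, we can write in $D$
\be
H-E_0=-\frac{\nabla^2}{2m}+W-\mathcal M , \label{split}
\ee
where $W$ is a scalar function, locally bounded away from collisions, and
\begin{align}
\mathcal M={}&(a_{12}-a_{13})(S_1+4)+(a_{13}-a_{23})(S_2+4)\nonumber\\
&+(b_{12}-b_{13})(T_1+4)+(b_{13}-b_{23})(T_2+4)\nonumber\\
&+2(c_{12}-c_{13})\Pi_{12}+2c_{13}(\Pi_{12}+\Pi_{13})+2c_{23}\Pi_{23}. \label{M}
\end{align}
All seven coefficients are nonnegative by condition (\ref{hyp}).

We parameterize a real matrix as
\be
A=\begin{pmatrix}\alpha+p&(2q-p+\gamma)/\sqrt3\\ (2q-p-\gamma)/\sqrt3&\alpha-p\end{pmatrix}. \label{par}
\ee
From Eq.~(\ref{P}), the images of $(\alpha,p,q,\gamma)$ are
\begin{align*}
S_1:&\quad\big(p,\ \alpha,\ \tfrac12(\alpha+\gamma),\ 2q-p\big),&
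\Pi_{12}:&\quad\big(\alpha,\ p,\ \tfrac12p,\ 0\big),\\
S_2:&\quad\big(q,\ \tfrac12(\alpha-\gamma),\ \alpha,\ q-2p\big),&
\Pi_{23}:&\quad\big(\alpha,\ \tfrac12q,\ q,\ 0\big),\\
\Pi_{12}+\Pi_{13}:&\quad\big(2\alpha,\ \tfrac12(3p-q),\ \tfrac12q,\ 0\big).&&
\end{align*}
Let $K$ be the closed convex cone on which the following ten linear forms are nonnegative:
\begin{align}
f_1^\pm&=2p-q\pm\gamma,& f_3^\pm&=3\alpha-4p+14q\pm7\gamma,& f_5&=\alpha-q,\nonumber\\
f_2^\pm&=2q\pm\gamma,& f_4^\pm&=5\alpha-6p+8q\pm3\gamma,& f_6&=4\alpha-3p. \label{K}
\end{align}
The point $(2,1,1,0)$ is interior to $K$. On $K$ we have
\be
0\le q\le\alpha,\qquad \tfrac12q\le p\le\tfrac43\alpha,\qquad|\gamma|\le2q, \label{simple}
\ee
so $\alpha$ vanishes only at the origin. Transposition changes only the sign of $\gamma$ and therefore preserves $K$.

We now show that each of the seven operators in Eq.~(\ref{M}) maps $K$ into itself. Substitution gives the following identities, with all entries evaluated at $A$:
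\be
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
f& f(S_1A)& f(S_2A)\\ \hline
f_1^+&-\frac12f_1^++\frac32(\alpha+q)&-f_1^+\\
f_1^-&\frac12f_1^-+\frac32f_5&f_1^-\\
f_2^+&-\frac34f_2^++\frac14(f_3^++\alpha)&-\frac72f_2^++\frac12(f_3^++\alpha)+q\\
f_2^-&-f_2^-+\alpha+p&f_5+\alpha+2p\\
f_3^+&f_3^+&-f_3^++3f_4^+\\
f_3^-&-f_3^-+6(\alpha+p)&2f_1^++2f_5+10(\alpha+p)\\
f_4^+&-f_4^++f_3^+&f_4^+\\
f_4^-&-\frac43f_4^-+\frac{14}3(\alpha+q)&-f_4^-+10(\alpha+q)\\
f_5&-\frac12f_5+\frac12f_1^-&-f_5\\
f_6&-f_6+\alpha+p&-f_6+\frac12f_4^+
\end{array} \label{table}
\ee
In each row, the only term that can be negative on $K$ is the multiple of $f$ itself, and its coefficient exceeds $-4$. Hence $S_1+4$ and $S_2+4$ preserve $K$. By transposition, so do $T_1+4$ and $T_2+4$.

For the other three operators, put $\bar f_4=\frac12(f_4^++f_4^-)$. The values of $(f_1^\pm,f_2^\pm,f_3^\pm,f_4^\pm,f_5,f_6)$ on the image of $A$ are
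\begin{align*}
\Pi_{12}:&\quad\big(\tfrac32p,\ \ p,\ \ 3\alpha+3p,\ \ 5\alpha-2p,\ \ \alpha-\tfrac12p,\ \ f_6\big),\\
\Pi_{23}:&\quad\big(0,\ \ 2q,\ \ 3\alpha+12q,\ \ 5\alpha+5q,\ \ f_5,\ \ 4\alpha-\tfrac32q\big),\\
\Pi_{12}+\Pi_{13}:&\quad\big(\tfrac32(2p-q),\ \ q,\ \ \bar f_4+\alpha+q,\ \ \tfrac13(2\bar f_4+5f_6+5q),\\
&\qquad 2\alpha-\tfrac12q,\ \ \tfrac12(3f_6+4\alpha+3q)\big).
\end{align*}
These are nonnegative on $K$ by Eq.~(\ref{simple}). We conclude that
\be
\mathcal M(x)K\subset K\qquad\text{for all }x\in D. \label{inv}
\ee

\subsection{The nucleon wave function}

We first show that some ground state takes its values in $K$ throughout $D$. For a real matrix $A$, let $A_+$ be the nearest point of $K$, and put $A_-=A_+-A$. The map $A\mapsto A_+$ does not increase distances, and \cite{moreau}
\be
\langle A_+,A_-\rangle=0,\qquad \langle B,A_-\rangle\ge0\quad\text{for all }B\in K. \label{mor}
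\ee
Suppose that $A=\Pi A$, with $\Pi=\Pi_{12}$ or $\Pi_{23}$. Then $\Pi A_+$ lies in $K$ and is at least as close to $A$ as $A_+$ is. Uniqueness of the nearest point gives $A_+=\Pi A_+$.

Let $\Psi$ be any real ground state, and define $\Psi_\pm(x)=\Psi(x)_\pm$ on $D$ and its walls. By the last remark, $\Psi_\pm$ obey Eq.~(\ref{wall}). They therefore extend continuously across the walls by Eq.~(\ref{pauli}). The extensions are locally Lipschitz away from collisions, with $|\Psi_+|\le|\Psi|$ and $|\nabla\Psi_+|\le|\nabla\Psi|$. The collisions have codimension three, so $\Psi_\pm$ belong to the form domain.

For any two matrices, Eq.~(\ref{mor}) implies
\[
\langle A_+-B_+,A_--B_-\rangle=-\langle A_+,B_-\rangle-\langle B_+,A_-\rangle\le0 .
\]
Applied to difference quotients, this gives $\langle\nabla\Psi_+,\nabla\Psi_-\rangle\le0$ almost everywhere. Equations (\ref{inv}) and (\ref{mor}) also give $\langle\Psi_+,\Psi_-\rangle=0$ and $\langle\mathcal M\Psi_+,\Psi_-\rangle\ge0$ in $D$. If $h$ is the nonnegative form of $H-E_0$, Eq.~(\ref{split}) then shows that $h(\Psi_+,\Psi_-)\le0$. In the identity
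\[
0=h(\Psi,\Psi)=h(\Psi_+,\Psi_+)+h(\Psi_-,\Psi_-)-2h(\Psi_+,\Psi_-)
\]
all three terms on the right are thus nonnegative, and each vanishes. So $\Psi_+$ is either zero or a ground state. If both $\Psi_+$ and $(-\Psi)_+$ were zero, $\Psi(x)$ would be orthogonal to all of $K$ and hence zero. After changing the sign of $\Psi$ if necessary, $\Phi=\Psi_+$ is a nonzero ground state with values in $K$ on $D$.

We next show that $\Phi$ lies in the interior of $K$. For any linear form $f$ that is nonnegative on $K$, the Schr\"odinger equation gives
\be
\Big(-\frac{\nabla^2}{2m}+W\Big)f(\Phi)=f(\mathcal M\Phi)\ge0\qquad\text{in }D. \label{super}
\ee
By the strong maximum principle \cite{gt}, a nonnegative supersolution on a connected open set, with $W$ locally bounded, is either positive everywhere or identically zero. The component $\alpha=\frac12\tr\Phi$ is permutation symmetric. With $W$ extended symmetrically, it is a supersolution on the whole complement of the collisions. Thus $\alpha>0$ there, including on the walls.

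On the wall $r_{13}=r_{23}$, Eqs.~(\ref{wall}) and (\ref{simple}) give
\[
f_5(\Phi)=\alpha-\tfrac12p\ge\tfrac13\alpha>0,\qquad f_3^\pm(\Phi)=3\alpha+3p>0 .
\]
These three functions are not identically zero, so they are positive throughout $D$.

Suppose that $a$ is not constant. There is then an $r_*>0$ such that $a(r)>a(r')$ whenever $r<r_*<r'$, and so $a_{12}>a_{13}$ on a nonempty open subset of $D$. If one of the other seven forms had $f(\Phi)\equiv0$, Eqs.~(\ref{M}) and (\ref{super}) would force $f(S_1\Phi)=0$ almost everywhere on that subset. This is impossible, because each of the seven corresponding entries for $f(S_1A)$ in (\ref{table}) contains $\alpha$, $f_5$ or $f_3^+$ with a positive coefficient. If $a$ is constant then $b$ is not, and the transposed argument applies. In both cases all ten forms are strictly positive in $D$.

The linear form $\langle\,\cdot\,,\Psi_-(x)\rangle$ is nonnegative on $K$ and vanishes at the interior point $\Phi(x)$. Hence $\Psi_-=0$ and $\Psi=\Phi$. Every nonzero real ground state thus lies, up to an overall sign, in the interior of $K$ throughout $D$. In particular its trace is nonzero at each point of $D$. Two independent ground states could be combined to give zero trace at a chosen point, so the ground state is unique.

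\subsection{The charge distribution}

From $|{\bf x}_k|^2=\frac29(r_{12}^2+r_{13}^2+r_{23}^2)-\frac13r_{ij}^2$ we have $|{\bf x}_1|<|{\bf x}_2|<|{\bf x}_3|$ in $D$. Equations (\ref{rho}) and (\ref{par}) give
\be
e_1=\tfrac49\left[3\alpha q+\gamma(2p-q)\right],\qquad
e_3=-\tfrac49\left[3\alpha p-\gamma(2q-p)\right].
\ee
In the interior of $K$ we have $|\gamma|<2p$ from $f_1^\pm$, and $|2q-p|\le\frac32\alpha$ from Eq.~(\ref{simple}). Therefore $e_3<0$.

For $e_1$, put $s=2p-q>0$ and $X=3\alpha q+\gamma s$. The three identities
\begin{align*}
X&=sf_2^++q(3\alpha-2s),\\
7X&=sf_3^++s(2s-3\alpha)+3q(7\alpha-4s),\\
7X&=sf_3^++14(s-2\alpha)^2+2f_6\,(4s-7\alpha)
\end{align*}
show that $X>0$ for $s\le\frac32\alpha$, for $\frac32\alpha\le s\le\frac74\alpha$, and for $s\ge\frac74\alpha$, respectively. Therefore $e_1>0$.

Finally, with $F_k=F(|{\bf x}_k|)$ and $e_2=-e_1-e_3$,
\[
\int d^3r\,F\rho_n=6\int_Ddx\,\left[-e_1(F_2-F_1)+e_3(F_3-F_2)\right].
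\]
Both terms are nonpositive. Since $F$ is not constant and $D$ is invariant under dilations, $F_2>F_1$ on a nonempty open set. This proves Eq.~(\ref{main}) and completes the proof of Theorem 1.

\subsection{Consequences}

Taking $F$ to be a step function or a power, we obtain
\be
\int_{r<R}d^3r\,\rho_n>0\quad\text{for all }R>0,\qquad
\int d^3r\,r^\nu\rho_n<0\quad\text{for all }\nu>0 .
\ee
For pointlike quarks this fixes the sign of every derivative of $G_E^n$ at $Q^2=0$: the $\ell$th derivative has the sign $(-1)^{\ell+1}$ for $\ell\ge1$. The case $\ell=1$ is $r_n^2<0$.

The chiral clouds add the term $-6(G_u+2G_d)'(0)$ to $r_n^2$, by Eq.~(\ref{GE}). In the $\Delta^0$ the flavor wave function is totally symmetric, so this term is its entire squared charge radius. For any cloud, therefore,
\be
r_n^2-r^2_{\Delta^0}=\int d^3r\,r^2\rho_n<0 .
\ee

In the SU(3) limit all octet baryons share the matrix $\Psi$. The Coleman--Glashow relations \cite{cg} then read $\rho_{\Xi^0}=2\rho_\Lambda=-2\rho_{\Sigma^0}=\rho_n$. The valence radii of all four neutral octet baryons are thus nonzero, with definite signs, for every Hamiltonian in the class. We make no claim about the hyperon radii when $m_s\ne m$.

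The theorem also constrains the magnetic form factors. Between states with $S=S_z=\frac12$, the operator $\sigma_{kz}$ acts as $\frac13-\frac23P^\sigma_{ij}$. For pointlike quarks the isoscalar radii are $r^2_{M,S}=\langle\sum_k\sigma_{kz}{\bf x}_k^2\rangle$ and $r^2_{E,S}=\frac13\langle\sum_k{\bf x}_k^2\rangle$. Their difference is $-2$ times the second moment of Eq.~(\ref{rho}), with $\Psi$ replaced by $\Psi^T$. Since $\Psi^T$ is also interior to $K$,
\be
\frac{\mu_pr^2_{Mp}+\mu_nr^2_{Mn}}{\mu_p+\mu_n}>r_p^2+r_n^2 .
\ee
The data \cite{pdg} give $0.68\pm0.14$ fm$^2$ on the left and $0.59$ fm$^2$ on the right. A more precise proton magnetic radius is needed to test this inequality.

\section{Quadrupole moments}

The spectroscopic quadrupole moment vanishes for spin $\frac12$. For a decuplet baryon with quark charges $\varepsilon_k$ it is
\be
\mathcal Q=\Big\langle\sum_k\varepsilon_k\,(3z_k^2-{\bf x}_k^2)\Big\rangle_{J_z=3/2}.
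\ee
Spherical clouds around the individual quarks do not change it. Calculations with specific potentials \cite{quad} and lattice QCD \cite{lat} find an oblate $\Omega^-$, that is, $\mathcal Q_{\Omega^-}>0$.

We now allow arbitrary quark masses. The unperturbed Hamiltonian $H_0$ is the internal kinetic energy plus pair potentials that are finite sums
\be
v_{ij}(r)=\text{const}+\sum_nk_n\frac{r^{\beta_n}}{\beta_n},\qquad k_n>0,\quad-1\le\beta_n\le2 . \label{v}
\ee
Here $\beta_n=0$ stands for $\ln r$, at least one $\beta_n$ is nonnegative, and the parameters may depend on the pair. Coulomb plus linear potentials are included. The ground state $\psi$ of $H_0$ is unique, positive and rotationally invariant \cite{rs}, and we set its energy to zero.

The perturbation consists of a central spin-spin force and the tensor force
\be
\sum_{i<j}t_{ij}(r_{ij})\left(3\,\boldsymbol\sigma_i\cdot\hat{\bf r}_{ij}\ \boldsymbol\sigma_j\cdot\hat{\bf r}_{ij}-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\right),
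\quad 0\le t_{ij}\le\text{const}\,(1+1/r), \label{t}
\ee
where the $t_{ij}$ are continuous for $r>0$ and not all zero. Regularized gluon exchange has this sign, and so does pion exchange in the flavor-symmetric pairs of the decuplet.

\medskip\noindent
{\bf Theorem 2.} {\it Let ${\bf y}$ be any nonzero real linear combination of the Jacobi vectors, and let $F\ge0$ be polynomially bounded. To first order in the spin-dependent forces, the state with $J=J_z=\frac32$ satisfies
\be
\big\langle F(|{\bf y}|)\,P_2(\cos\theta_{\bf y})\big\rangle\le0 . \label{obl}
\ee
If the quadratic form $\sum_k\varepsilon_k{\bf x}_k^2$ in the Jacobi vectors is positive (negative) definite, the first-order quadrupole moment is strictly negative (positive).}
\medskip

With ${\bf y}={\bf x}_k$, this says that the quadrupole component of each quark's density is nonpositive at every radius.

To prove it, put $O=F(|{\bf y}|)P_2(\cos\theta_{\bf y})$ and $O_{ij}=t_{ij}(r_{ij})P_2(\cos\theta_{ij})$, where $\theta_{ij}$ is the polar angle of ${\bf r}_{ij}$. The central force does not contribute to $\langle O\rangle$ at first order, by rotational invariance. The expectation of Eq.~(\ref{t}) in the spin state $\uparrow\uparrow\uparrow$ is $2\sum O_{ij}$. First-order perturbation theory therefore gives
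\be
\langle O\rangle=-4\sum_{i<j}\int_0^\infty d\tau\,C_{ij}(\tau),\qquad
C_{ij}(\tau)=\big(O\psi,\ e^{-\tau H_0}O_{ij}\psi\big). \label{pt}
\ee
The integrals converge because $O_{ij}\psi$ is square integrable and orthogonal to $\psi$, and $H_0$ has a gap. We show that $C_{ij}(\tau)\ge0$ by writing the path integral as a positive mixture of Gaussians. This device is borrowed from the theory of random surfaces \cite{mix}.

First take $F$ and $t_{ij}$ bounded. Replace $r^2$ by $r^2+\eta$ in Eq.~(\ref{v}), with $\eta>0$, and call the resulting Hamiltonian $H_\eta$. For a centered isotropic Gaussian $\chi$ and $T,\tau>0$, consider
\[
I=\big(\chi,\ e^{-TH_\eta}\,O\,e^{-\tau H_\eta}\,O_{ij}\,e^{-TH_\eta}\chi\big).
\]
By the Trotter formula \cite{rs}, $I$ is a limit of finite-dimensional integrals. Apart from $O$ and $O_{ij}$, these contain only $\chi$, free heat kernels and factors $e^{-\epsilon v}$, with $\epsilon>0$ and $v$ a regularized pair potential.

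As a function of $r^2$, each $v$ has a completely monotone derivative, because $\beta_n\le2$. It follows that $e^{-\epsilon v}$ is completely monotone in $r^2$. By Bernstein's theorem it equals $\int e^{-\xi r^2}d\mu(\xi)$ for a finite positive measure $\mu$ on $[0,\infty)$ \cite{feller}. Each Trotter approximant is thus a positive mixture of averages
\be
\mathbb E\left[F(|{\bf Y}|)P_2(\cos\theta_{\bf Y})\ t_{ij}(|{\bf R}|)P_2(\cos\theta_{\bf R})\right]. \label{av}
\ee
Here ${\bf Y}$ and ${\bf R}$ are the values of ${\bf y}$ and ${\bf r}_{ij}$ at two different times. They are centered and jointly Gaussian, and the three Cartesian directions are independent and identically distributed.

Given ${\bf R}$, the vector ${\bf Y}$ is an isotropic Gaussian of mean $\zeta{\bf R}$ and variance $\sigma^2>0$ per component, for some real $\zeta$. With $z=\zeta|{\bf Y}||{\bf R}|/\sigma^2$, the integral over its direction is
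\[
\int d\hat{\bf Y}\,P_2(\cos\theta_{\bf Y})\,e^{z\hat{\bf Y}\cdot\hat{\bf R}}
=P_2(\cos\theta_{\bf R})\ \frac{\pi z^2}{4}\int_{-1}^1du\,(1-u^2)^2e^{zu}.
\]
The coefficient of $P_2(\cos\theta_{\bf R})$ is nonnegative for either sign of $z$. Expression (\ref{av}) is then the average of a nonnegative function times $P_2(\cos\theta_{\bf R})^2$. Hence $I\ge0$.

As $\eta\to0$, the operators $H_\eta\ge0$ converge to $H_0$ on the common core $C_0^\infty(\mathbb R^6)$. Their semigroups therefore converge strongly \cite{rs}, and $I\ge0$ holds for $H_0$. As $T\to\infty$, $e^{-TH_0}\chi$ tends to $(\psi,\chi)\psi$ with $(\psi,\chi)>0$, which gives $C_{ij}(\tau)\ge0$. Unbounded $F$ and $t_{ij}$ follow by truncation, since $O\psi$ and $O_{ij}\psi$ are square integrable. This proves Eq.~(\ref{obl}).

For the strict statement, choose a pair with $t_{ij}\ne0$. A positive definite form can be written as $\delta\,{\bf r}_{ij}^2+{\bf y}_1^2+{\bf y}_2^2$, with $\delta>0$ small and ${\bf y}_{1,2}$ linear in the Jacobi vectors. The quadrupole operator splits in the same way, and the ${\bf y}_{1,2}$ terms are nonpositive by Eq.~(\ref{obl}). For $O=r_{ij}^2P_2(\cos\theta_{ij})$, the function $C_{ij}$ is continuous and
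\[
C_{ij}(0)=\big(\psi,\ r_{ij}^2\,t_{ij}\,P_2(\cos\theta_{ij})^2\,\psi\big)>0 .
\]
The remaining term is therefore strictly negative by Eq.~(\ref{pt}). Reversing all charges gives the negative definite case and completes the proof.

The form is clearly definite when the three charges are equal, as in $\Delta^{++}$, $\Delta^-$, $\Sigma^{*-}$, $\Xi^{*-}$ and $\Omega^-$. For $\Sigma^{*+}$ we have ${\bf x}_3=-(m/m_s)({\bf x}_1+{\bf x}_2)$, so
\[
\sum_k\varepsilon_k{\bf x}_k^2=\frac13({\bf x}_1-{\bf x}_2)^2+\frac13\Big(1-\frac{m^2}{m_s^2}\Big)({\bf x}_1+{\bf x}_2)^2 ,
\]
which is positive definite for $m_s>m$. With isospin symmetry, $\mathcal Q_\Delta$ is proportional to the charge of the $\Delta$. For every $m_s>m$ and all forces of the form (\ref{v}) and (\ref{t}), we obtain at first order
\be
\mathcal Q_{\Delta^{++}},\ \mathcal Q_{\Delta^+},\ \mathcal Q_{\Sigma^{*+}}<0,\qquad
\mathcal Q_{\Delta^-},\ \mathcal Q_{\Sigma^{*-}},\ \mathcal Q_{\Xi^{*-}},\ \mathcal Q_{\Omega^-}>0 .
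\ee
These are the seven signs reported in Ref.~\cite{ds}, derived here without a fit and to all orders in the strange quark mass difference. The positive moments describe an oblate distribution of negative charge. In the same setting $\mathcal Q_{\Delta^0}=0$, so a nonzero value such as that of Ref.~\cite{ds} would signal isospin breaking or currents beyond the one-body operator. The signs for $\Sigma^{*0}$ and $\Xi^{*0}$ at physical masses, and the higher orders in the tensor force, are not settled by this argument.

\end{document}
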